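\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\W{{\mathbb W}}
\def\T{{\mathsf T}}
\def\w{{\boldsymbol w}}
\def\bv{{\boldsymbol v}}
\def\ba{{\boldsymbol a}}
\def\bh{{\boldsymbol h}}
\def\bz{{\boldsymbol z}}
\def\bphi{{\boldsymbol \phi}}
\def\bpsi{{\boldsymbol \psi}}
\def\bzeta{{\boldsymbol \zeta}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Sharp Error Bounds and Minimax Optimality of Penalized Diffusion Without Constraint Qualifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the penalized diffusion strategy of Towfic and Sayed, in which networked agents with private costs and private convex constraints use a constant step-size $\mu$ and a penalty parameter $\eta$. Their main theorem bounds the steady-state mean-square distance to the penalized minimizer by $O(\mu)+O((\mu\eta)^2)$, and it gives no rate relative to the constrained minimizer. We determine the worst-case behavior of the strategy without assuming that Lagrange multipliers exist. It is governed by a penalty gap $\omega(\eta)$, which tends to zero for every feasible problem. First, the term $(\mu\eta)^2$ improves to $(\mu\eta)^2\omega(\eta)$, and this is sharp. Without feasibility, the choice $\eta=\mu^{-\theta}$ guarantees a vanishing error exactly when $\theta<2/3$. Second, when the costs, constraints and topology change and the constrained minimizer moves by at most $\Delta$ per iteration, the mean-square distance to it is $O(\mu+\omega(\eta)+\Delta^2/\mu^2)$. Third, for small drift and large dimension, the tuned strategy is minimax optimal up to a universal constant, for every rate of decay of the gap. This holds among all distributed first-order methods, including those that use exact local projections.
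\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} constrained optimization over a network, agents minimize the sum of their costs over the intersection of their constraint sets, although each agent sees only its own cost and its own set. When the data stream in and the problem may change, the agents need constant step-sizes in order to keep learning. This article asks how accurate they can be under these conditions.

Towfic and Sayed \cite{TS} proposed a projection-free solution, in which each agent takes a stochastic gradient step on its cost, takes a gradient step on a penalty weighted by $\eta$, and averages with its neighbors. For a fixed problem and a fixed network, their main result \cite[Theorem~2]{TS} states that
\begin{equation}\label{eq:old}
\limsup_{i\to\infty}\E\|w^o(\eta)-\w_{k,i}\|^2\le O(\mu)+O((\mu\eta)^2),
\end{equation}
where $\w_{k,i}$ is the estimate of agent $k$ and $w^o(\eta)$ minimizes the penalized cost. With $\eta=\mu^{-\theta}$ and $0<\theta<1$, they conclude that for feasible problems the error relative to the constrained minimizer $w^\star$ vanishes as $\mu\to0$. No rate is given, and tracking is illustrated by simulation.

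The strategy was later extended to partially coupled variables \cite{AS} and to smoothed regularizers \cite{VVS}. The guarantee in \cite{AS} concerns the penalized minimizer. The work \cite{VVS} also bounds the approximation error, in terms of subgradients that satisfy the optimality condition. For constraints, these subgradients are Lagrange multipliers. Multipliers may fail to exist when the sets of different agents only touch, and they can be arbitrarily large when the sets meet at a small angle. An agent cannot rule out either situation from its own data.

We therefore assume no constraint qualification, and we leave the algorithm of \cite{TS} unchanged. Theorem~\ref{thm:static} gives the sharp form of \eqref{eq:old}, with explicit constants, over the whole stability range of $\mu\eta$ in \cite{TS}. Theorem~\ref{thm:track} bounds the distance to $w^\star$ itself, and allows the costs, constraints and topology to change at every iteration. Theorem~\ref{thm:minimax} shows that no distributed first-order method has a better worst-case tracking error, up to a universal constant. For example, when the penalty gap decays like $\eta^{-s}$ with $0<s\le1$, the best possible mean-square error is of order $\Delta^{2s/(2+s)}$. It is attained with $\eta$ proportional to $1/\mu$, the endpoint $\theta=1$ that is left out in \cite{TS}.

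\noindent{\bf Notation}. Random iterates and noise are in boldface. For block vectors $x={\rm col}\{x_1,\dots,x_N\}$ with $x_k\in\R^M$, we write
\[
\langle x,y\rangle=\frac1N\sum_k x_k^\T y_k,\qquad |x|^2=\langle x,x\rangle,\qquad \bar x=\frac1N\sum_k x_k .
\]
We identify $u\in\R^M$ with ${\rm col}\{u,\dots,u\}$ and set $x^\perp=x-\bar x$. Thus $|x-u|^2=\|\bar x-u\|^2+|x^\perp|^2$.

\section{Background: The Penalty Gap}
Let agent $k$ have a convex cost $J_k$ with $\Lambda$-Lipschitz gradient. Let it also have a convex penalty $p_k\ge0$ with $L$-Lipschitz gradient, whose zero set is its constraint set $\W_k$. Put
\[
J=\frac1N\sum_{k=1}^N J_k,\qquad P=\frac1N\sum_{k=1}^N p_k,\qquad \W=\bigcap_{k=1}^N\W_k,
\]
and suppose that $J$ is $\lambda$-strongly convex. The minimizer of $J+\eta P$ is $w^o(\eta)$. If $\W\neq\emptyset$, the minimizer of $J$ over $\W$ is $w^\star$, and we define
\begin{equation}\label{eq:gap}
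\rho(\eta)=J(w^\star)-\min_w\,[J(w)+\eta P(w)],\qquad
\omega(\eta)=\rho(\eta)+\frac{G^2}{\Lambda+\eta L},
\end{equation}
where $G^2=\frac1N\sum_k\|\nabla J_k(w^\star)\|^2$. We call $\omega$ the \emph{penalty gap}. Its first term is the amount by which penalization lowers the optimal value. Its second term accounts for the pull of the individual costs away from $w^\star$. The following properties are classical in nature.

\begin{lemma}[Penalty gap]\label{lem:gap}
Let $\W\ne\emptyset$. Then $\omega$ is bounded and nonincreasing, $\omega(\eta)\to0$ as $\eta\to\infty$, and for all $w$,
\begin{equation}\label{eq:gapineq}
J(w)+\eta P(w)-J(w^\star)\ge\frac\lambda4\|w-w^\star\|^2-2\rho(\eta).
\end{equation}
If $P(w)\ge\beta\dist(w,\W)^q$ on $\{J\le J(w^\star)\}$ for some $\beta>0$ and $q\ge2$, then $\omega(\eta)=O(\eta^{-1/(q-1)})$.
\end{lemma}
\begin{proof}
Write $w^o=w^o(\eta)$. Monotonicity is clear, and $0\le\rho(\eta)\le J(w^\star)-J(w^o)$. The points $w^o$ lie in the compact set $\{J\le J(w^\star)\}$ and satisfy $P(w^o)=O(1/\eta)$. Their cluster points are therefore feasible, so $\rho(\eta)\to0$.

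By strong convexity, the left side of \eqref{eq:gapineq} is at least $\frac\lambda2\|w-w^o\|^2-\rho(\eta)$. Taking $w=w^\star$ gives $\frac\lambda2\|w^\star-w^o\|^2\le\rho(\eta)$. Then \eqref{eq:gapineq} follows from $\|w-w^o\|^2\ge\frac12\|w-w^\star\|^2-\|w^\star-w^o\|^2$.

Finally, let $y$ be the projection of $w^o$ on $\W$ and let $d=\|y-w^o\|$. Since $\nabla J(w^\star)^\T(y-w^\star)\ge0$, convexity gives $J(w^\star)-J(w^o)\le Gd$. Hence $0\le\rho(\eta)\le Gd-\eta\beta d^q$, which implies $\rho(\eta)\le G\,(G/(\beta\eta))^{1/(q-1)}$.
\end{proof}

If multipliers $y_j$ exist and the constraint violations $t_j$ are penalized quadratically, then $|y_j|t_j-\eta t_j^2\le y_j^2/(4\eta)$ gives $\omega(\eta)=O(1/\eta)$. We call this the regular case.

We also recall \cite[Theorem~2.1.5]{Nes} that a convex function $F$ with $\ell$-Lipschitz gradient satisfies
\begin{equation}\label{eq:F1}
\frac1{2\ell}\|\nabla F(y)-\nabla F(x)\|^2\le F(y)-F(x)-\nabla F(x)^\T(y-x)\le\frac\ell2\|y-x\|^2 .
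\end{equation}
Because $p_k\ge0$, the upper bound implies
\begin{equation}\label{eq:F2}
\|\nabla p_k(x)\|^2\le2Lp_k(x),\qquad p_k(y)\le2p_k(x)+L\|y-x\|^2 .
\end{equation}

\section{Constrained Optimization over Changing Networks}
We now let the data depend on the time $i$, and write $J_{k,i}$, $p_{k,i}$, $\W_{k,i}$, $w_i^\star$ and $\omega_i$ for the corresponding objects. The data are deterministic but unknown in advance to the agents.

\subsection{Penalized Diffusion}
With combination matrices $A_i=[a_{\ell k,i}]$ and gradient noise $\bv_{k,i}$, the strategy of \cite{TS} reads
\begin{subequations}\label{eq:alg}
\begin{align}
\bphi_{k,i}&=\textstyle\sum_{\ell}a_{\ell k,i}\,\bpsi_{\ell,i-1},\\
\bzeta_{k,i}&=\bphi_{k,i}-\mu\,[\nabla J_{k,i}(\bphi_{k,i})+\bv_{k,i}],\\
\bpsi_{k,i}&=\bzeta_{k,i}-\mu\eta\,\nabla p_{k,i}(\bzeta_{k,i}).
\end{align}
\end{subequations}
The combine-then-adapt (CTA) estimate is $\w_{k,i}=\bpsi_{k,i}$. Up to initialization, the adapt-then-combine (ATC) estimate is $\w_{k,i}=\bphi_{k,i+1}$. All results below hold for both.

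\subsection{Comparison with Stationary Analyses}
The closest general analysis is that of Koloskova \emph{et al.} \cite{Kol} for unconstrained decentralized stochastic gradient descent. Applied to the functions $J_k+\eta p_k$, it produces a bias term of the same form as the one in \eqref{eq:staticH} below. It concerns a single combined gradient step and symmetric combination matrices, and it needs $\mu\eta L$ to be small relative to the mixing rate. Our argument treats the split steps in \eqref{eq:alg}, nonsymmetric matrices and all $\mu\eta L<2$. We then bound the bias by the penalty gap and show that the resulting dependence on $\eta$ is sharp. The separation into a noiseless fixed point and fluctuations around it is taken from \cite{TS}.

\subsection{Comparison with Tracking Analyses}
A tracking error of order $\mu+\Delta^2/\mu^2$ is known for the centralized proximal stochastic gradient method \cite{CDH}, which here would require projecting on the whole intersection. Tracking by unconstrained diffusion is analyzed in \cite{VRS,YXL}. Lower bounds for unconstrained tracking appear in \cite{MBD}, in a model where past costs can still be queried. In our model only the current data can be queried. The new feature of Theorem~\ref{thm:minimax} is a loss caused by the constraints alone: it is present with exact gradients and one fixed, perfectly conditioned cost.

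\section{Analysis Setup and Main Assumptions}
We measure performance by the network average $\E|\w_i-w_i^\star|^2$, where $\w_i={\rm col}\{\w_{k,i}\}$. The error at any one agent is at most $N$ times larger. The initial condition has a finite second moment. Throughout,
\[
c=\mu\eta L,\qquad \nu=\min\{1,2-c\}.
\]

\begin{assumption}[Costs and penalties]\label{as:cost}
Each $J_{k,i}$ is convex with $\Lambda$-Lipschitz gradient, and $\frac1N\sum_kJ_{k,i}$ is $\lambda$-strongly convex. Each $p_{k,i}\ge0$ is convex with $L$-Lipschitz gradient and has zero set $\W_{k,i}$.
\end{assumption}

\begin{assumption}[Combination matrices]\label{as:net}
Each $A_i$ is doubly stochastic, and there is an integer $\tau\ge1$ such that $\|A_{i+1}\cdots A_{i+\tau}-\frac1N{\bf 1}{\bf 1}^\T\|_2\le\frac12$ for all $i\ge0$.
\end{assumption}
A fixed primitive doubly stochastic matrix, as in \cite{TS}, has this property for some $\tau$. The condition is of the type used in \cite{Kol}, and it allows the graph to be disconnected at individual times.

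\begin{assumption}[Gradient noise]\label{as:noise}
Given the history of the network before iteration $i$, the noise $\bv_{k,i}$ has mean zero. Moreover, $\E\|\bv_{k,i}\|^2\le\alpha\E\|\bphi_{k,i}-w_i^\star\|^2+\sigma^2$.
\end{assumption}
The model $\E\|\bv_{k,i}\|^2\le\alpha_0\E\|\bphi_{k,i}\|^2+\sigma_v^2$ of \cite{TS} gives this bound with $\alpha=2\alpha_0$ and $\sigma^2=\sigma_v^2+2\alpha_0\sup_i\|w_i^\star\|^2$. As in \cite{TS}, the noise may be correlated across agents.

Call $\Omega:(0,\infty)\to(0,\infty)$ a \emph{modulus} if it is nonincreasing, tends to zero at infinity, and $\eta\,\Omega(\eta)$ is nondecreasing. A modulus is continuous and satisfies
\begin{equation}\label{eq:mod}
\Omega(t)\ge\Omega(\eta)\min\{1,\eta/t\}\qquad\text{for all }t,\eta>0.
\end{equation}

\begin{assumption}[Drift and gap]\label{as:drift}
The problem is feasible at every time, $\|w_i^\star-w_{i-1}^\star\|\le\Delta$, and $\omega_i\le\Omega$ for a modulus $\Omega$.
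\end{assumption}
We set $w_0^\star=w_1^\star$. For a fixed problem, Assumption~\ref{as:drift} amounts to feasibility alone. Indeed, by Lemma~\ref{lem:gap} one can take $\Delta=0$ and $\Omega(\eta)=\eta^{-1}+\sup_{t>0}\min\{1,t/\eta\}\,\omega(t)$.

\section{Main Convergence Results}
We begin in the setting of \eqref{eq:old}. Define
\[
H=\Big(\frac1N\sum_k\|\nabla J_k(w^o(\eta))\|^2\Big)^{1/2}+\eta\Big(\frac1N\sum_k\|\nabla p_k(w^o(\eta))\|^2\Big)^{1/2}.
\]

\begin{theorem}[Distance to the penalized minimizer]\label{thm:static}
Let the problem and the network be fixed, and let each $J_k$ be $\lambda$-strongly convex. Let Assumptions~\ref{as:cost}--\ref{as:noise} hold, the last with $w^o(\eta)$ in place of $w_i^\star$. If $\mu\Lambda\le1$, $4\mu\alpha\le\lambda$ and $0<c<2$, then
\begin{equation}\label{eq:staticH}
\limsup_{i\to\infty}\E|\w_i-w^o(\eta)|^2\le\frac{4\mu\sigma^2}{\lambda}+\frac{144\tau^2}{\nu\lambda}\,\mu^2(\Lambda+\eta L)H^2 .
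\end{equation}
If the problem is also feasible, then
\begin{equation}\label{eq:static}
\limsup_{i\to\infty}\E|\w_i-w^o(\eta)|^2\le\frac{4\mu\sigma^2}{\lambda}+\frac{432\tau^2}{\nu\lambda}\,\mu^2(\Lambda+\eta L)^2\,\omega(\eta).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:static}.\end{proof}

To compare with \eqref{eq:old}, take the noise model of \cite{TS}, let $\eta\ge1$, and keep $c$ away from $2$. For a feasible problem $w^o(\eta)$ is bounded, and \eqref{eq:static} becomes
\[
O(\mu)+O\big((\mu\eta)^2\omega(\eta)\big).
\]
The second term of \eqref{eq:old} thus always gains a factor that tends to zero. In the regular case it is absorbed by $O(\mu)$.

For an arbitrary problem, comparing the penalized cost at $w^o(\eta)$ and at $0$ gives $\|w^o(\eta)\|^2=O(\eta)$ and $P(w^o(\eta))=O(1)$. Hence $\sigma^2=O(\eta)$ and, by \eqref{eq:F2}, $H=O(\eta)$. The bound \eqref{eq:staticH} is then $O(\mu\eta)+O(\mu^2\eta^3)$, which vanishes for $\eta=\mu^{-\theta}$ when $\theta<2/3$. Section~\ref{sec:ex} shows that the factor $\omega(\eta)$ and the threshold $2/3$ are both sharp.

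We turn to the distance from the constrained minimizer.

\begin{theorem}[Distance to the constrained minimizer]\label{thm:track}
Let Assumptions~\ref{as:cost}--\ref{as:drift} hold, and suppose that
\begin{equation}\label{eq:step}
0<c<2,\qquad 320\,\mu\Lambda\tau(1+c\tau)\le\nu,\qquad 8\mu\alpha\le\lambda .
\end{equation}
Put $\eta_e=\nu\eta/(4+320c^2\tau^2)$. Then for all $i\ge1$,
\begin{equation}\label{eq:track}
\E|\w_i-w_i^\star|^2\le2\Big(1-\frac{\mu\lambda}8\Big)^{i}\E|\bpsi_0-w_0^\star|^2+\frac{16\mu\sigma^2}{\lambda}+\frac{32\,\Omega(\eta_e)}{\lambda}+\frac{64\Delta^2}{\lambda^2\mu^2}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:track}.\end{proof}

By \eqref{eq:mod}, $\Omega(\eta_e)\le(\eta/\eta_e)\Omega(\eta)$. For fixed $\tau$ and $c$ away from $2$, the steady-state error is therefore $O(\mu+\Omega(\eta)+\Delta^2/\mu^2)$. With $\Delta=0$, this attaches a rate to the limit established in \cite{TS} and extends that limit to $\eta=c/(\mu L)$. For that choice, the growth condition of Lemma~\ref{lem:gap} gives the rate $O(\mu^{1/(q-1)})$.

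One might hope to remove the term $\Omega$ by using projections, dual variables or momentum. To show that this is impossible, we compare \eqref{eq:alg} with every \emph{admissible strategy}. Fix an integer $Q\ge1$. At iteration $i$ of such a strategy, each agent $k$ does the following.
\begin{enumerate}
\item It exchanges arbitrary messages with its neighbors in the graph of $A_i$.
\item It then makes one noisy query of $\nabla J_{k,i}$ and at most $Q$ constraint queries, at adaptively chosen points. A constraint query returns $p_{k,i}$, $\nabla p_{k,i}$ and the exact projection on $\W_{k,i}$.
\end{enumerate}
Memory, computation and shared randomness are unrestricted. The reported estimate $\w_{k,i}$ may use everything observed anywhere in the network up to time $i$, but it is not fed back to the agents. Both ATC and CTA are admissible.

Let $\mathcal C$ be the class of all sequences of problems, networks and noise models, with $N\ge2$ agents in $\R^M$, that satisfy Assumptions~\ref{as:cost}--\ref{as:drift} with given $\lambda\le\Lambda$, $L$, $\tau$, $\alpha$, $\sigma$, $\Delta>0$ and $\Omega$. Define
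\begin{equation}\label{eq:R}
R=\min_{\mu>0}\ \max\left\{\frac{\Delta^2}{\lambda^2\mu^2},\ \frac{\mu\sigma^2}{\lambda}+\frac1\lambda\,\Omega\Big(\frac1{\mu\tau L}\Big)\right\}.
\end{equation}
The minimum is attained at the unique value $\mu_\Delta$ at which the two entries are equal, and $\mu_\Delta\to0$ as $\Delta\to0$.

\begin{theorem}[Minimax optimality]\label{thm:minimax}
Let $\Delta$ be small enough that $640\mu_\Delta\Lambda\tau\le1$ and $8\mu_\Delta\alpha\le\lambda$. Put $m=\lfloor1/(\lambda\tau\mu_\Delta)\rfloor$, and let $M\ge m+80m\log(4NQm\tau)$. Then
\begin{equation}\label{eq:minimax}
\boxed{\ \frac{R}{256}\le\inf_{\text{\rm admissible}}\ \sup_{\mathcal C}\ \limsup_{i\to\infty}\E|\w_i-w_i^\star|^2\le11000\,R\ }
\end{equation}
Penalized diffusion with $\mu=\mu_\Delta$ and $\eta=1/(\mu\tau L)$ achieves the upper bound, in every dimension.
\end{theorem}
\begin{proof}
For these parameters $c\tau=1$, $\nu=1$ and $\eta_e=\eta/324$, and \eqref{eq:step} holds. By \eqref{eq:mod} and \eqref{eq:track}, the limiting error is at most $(32\cdot324+64)R$. The lower bound is proved in Appendix~\ref{app:lower}.
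\end{proof}

For $\Omega(\eta)=K\eta^{-s}$ with $0<s\le1$, evaluating \eqref{eq:R} gives, up to universal constants,
\[
R\asymp\Big(\frac{\sigma^2\Delta}{\lambda^2}\Big)^{2/3}+\Big(\frac K\lambda\Big)^{\frac2{2+s}}\Big(\frac{\tau L\Delta}{\lambda}\Big)^{\frac{2s}{2+s}}.
\]
The order $\Delta^{2/3}$ available with centralized projections \cite{CDH} is therefore achievable in the regular case $s=1$ and for no smaller $s$.

\begin{remark}\em
For $\tau=1$, the lower bound is proved on the complete graph, which can simulate any other graph. Also, by \eqref{eq:mod}, passing from $1$ to $\tau$ in \eqref{eq:R} increases $R$ by at most a factor $\tau$. On every fixed network covered by \cite{TS}, penalized diffusion is therefore optimal up to a constant that depends only on the network.
\end{remark}

\section{Examples}\label{sec:ex}
The following examples have no noise and no drift. They use two agents in $\R^2$, with
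\[
A=\begin{bmatrix}3/4&1/4\\1/4&3/4\end{bmatrix},\qquad J_1(w)=J_2(w)=\tfrac12\|w-(r,0)\|^2,\qquad p_2(x,y)=p_1(x,-y).
\]
Thus $\lambda=\Lambda=\tau=1$. By Appendix~\ref{app:static}, the iterates converge to a unique fixed point. We seek it in the form $\phi_{1,2}=(x,\pm y)$ and $\zeta_{1,2}=(X,\pm Y)$. The combination step keeps the first coordinate and halves the second. With $\kappa=\mu\eta(1-\mu)/(1+\mu)$ and $Y=(1-\mu)y$, the fixed-point equations are
\begin{equation}\label{eq:fp}
X=x+\mu(r-x),\qquad r-x=\eta\,\partial_xp_1(X,Y),\qquad Y=-\kappa\,\partial_yp_1(X,Y).
\end{equation}
The limiting ATC and CTA estimates all have first coordinate $x$.

\subsection{The Gap Terms Are Attained}
Fix a modulus $\Omega$, and let $\eta\ge4$ and $\mu\eta<1$. Take $p_1=\frac12(x/\sqrt\eta-y)^2$, $L=2$ and $r^2=\frac23\Omega(\eta)$. Then $w^\star=0$ and $w^o(\eta)=(r/2,0)$. By \eqref{eq:mod},
\[
\omega(t)=\frac{r^2}{2(1+t/\eta)}+\frac{r^2}{1+2t}\le\frac32r^2\min\{1,\eta/t\}\le\Omega(t).
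\]
Equations \eqref{eq:fp} give $x=r(1+\kappa-\mu)/(2+\kappa-\mu)$. Since $\mu\eta/3\le\kappa-\mu\le1$, we obtain
\[
(x-r/2)^2\ge\frac{(\mu\eta)^2\,\Omega(\eta)}{486},\qquad x^2\ge\frac{\Omega(\eta)}6 .
\]
For every modulus, the gap terms in \eqref{eq:static} and \eqref{eq:track} are thus of the correct worst-case order.

\subsection{Feasibility Alone Gives No Better Exponent}
The previous problem depends on $\eta$; this one does not. Let $r=1$ and $q\ge3$. Set $h(x)=\sqrt{2/(q+1)}\,x_+^{(q+1)/2}$ for $x\le1$, and continue $h$ along its tangent for $x>1$. Take $p_1=\delta(h(x)-y)$, where $\delta(0)=0$ and $\delta'(t)=\min\{t_+,1\}$. Assumption~\ref{as:cost} holds, and $w^\star=0$.

Let $\xi(t)\in(0,1)$ solve $1-\xi=t\xi^q$. Since $hh'=x^q$ on $[0,1]$, we have $w^o(\eta)=(\xi(\eta),0)$. Equations \eqref{eq:fp} are solved by
\[
X=\xi(\eta'),\qquad Y=\frac{\kappa\,h(X)}{1+\kappa},\qquad\text{where }\eta'=\frac{(1-\mu)\eta}{1+\kappa}.
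\]
As $t\to\infty$, $\xi(t)\sim t^{-1/q}$ and $-t\xi'(t)\sim t^{-1/q}/q$. For $\eta=\mu^{-\theta}$ with $0<\theta<1$, we also have $\log(\eta/\eta')\sim\mu\eta$ and $X-x=O(\mu)$. Consequently,
\[
(x-\xi(\eta))^2\sim q^{-2}(\mu\eta)^2\eta^{-2/q},\qquad x^2\sim\eta^{-2/q}.
\]
Here $q$ is arbitrary. Together with Theorem~\ref{thm:static}, this shows that the error relative to $w^o(\eta)$ is $O(\mu)$ for every feasible problem exactly when $\theta\le1/2$. It also shows that no positive power of $\mu$ bounds the error relative to $w^\star$ for all feasible problems.

\subsection{Without Feasibility the Threshold Is $2/3$}
Let $r=1$. Define $\chi(w)=\|w\|$ for $\|w\|\ge1$, and $\chi(w)=(3+6\|w\|^2-\|w\|^4)/8$ otherwise. This function is convex and $C^2$, with bounded gradient and Hessian. Let $\delta$ be convex and $C^2$, zero exactly on $(-\infty,0]$, with $\delta'=1$ on $[1/2,\infty)$. Take
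\[
p_1(x,y)=\delta\big(\chi(x,y)-x-y+1\big).
\]
Both penalties are convex with bounded Hessians. The sets $\W_1$ and $\W_2$ contain $(2,2)$ and $(2,-2)$ respectively, and they lie in $\{y\ge1\}$ and $\{y\le-1\}$. Moreover, $w^o(\eta)=(1,0)$ for every $\eta$.

Let $\eta=\mu^{-\theta}$ with $0<\theta<1$, and let $\mu$ be small enough that $\mu\eta/2\le\kappa\le1/2$. For $X\ge1$ and $0\le Y\le1/2$, and with $Z=\sqrt{X^2+Y^2}$, equations \eqref{eq:fp} reduce to
\[
X=1+(1-\mu)\eta\,(1-X/Z),\qquad Y=\kappa\,(1-Y/Z).
\]
By Brouwer's theorem, there is a solution in $[1,1+\eta]\times[0,\kappa]$. It satisfies $Y\ge\kappa/2$, $x\ge X$ and $1-X/Z=Y^2/(Z(Z+X))\ge Y^2/(3X^2)$. Since $x-1=\eta(1-X/Z)$, it follows that
\[
(x-1)\,x^2\ge\mu^2\eta^3/48 .
\]
The error stays away from zero when $\theta=2/3$ and diverges when $2/3<\theta<1$. Theorem~2 in the arXiv version of \cite{TS} does not list feasibility among its hypotheses. This example shows that feasibility cannot be omitted when \eqref{eq:old} is used with $\eta=\mu^{-\theta}$ over the whole range $0<\theta<1$. For feasible problems, Theorems~\ref{thm:static} and~\ref{thm:track} confirm the conclusions of \cite{TS}.

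\section{Conclusion}
The penalty gap determines the worst-case accuracy of penalized diffusion, whether or not multipliers exist. It also determines the best tracking accuracy of any admissible strategy, and penalized diffusion attains that accuracy up to a universal constant. The optimality statement concerns small drift and large dimension, and it restricts the motion of the minimizer while allowing the local sets to change abruptly. We have not determined the minimax error when the local sets themselves move slowly, or its dependence on $N$ when the noise is independent across agents.

\appendices
\section{Proof of Theorem \ref{thm:static}}\label{app:static}
Write $u=w^o(\eta)$ and $\mathcal A=A^\T\otimes I_M$. Let $\nabla\mathcal J(x)={\rm col}\{\nabla J_k(x_k)\}$ and $\nabla\mathcal P(x)={\rm col}\{\nabla p_k(x_k)\}$. The matrix $\mathcal A$ has norm one, preserves averages, and fixes vectors with equal blocks.

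\subsection{Fluctuations Around the Fixed Point}
In the norm $|\cdot|$, the map $I-\mu\nabla\mathcal J$ is a contraction with factor $1-\mu\lambda$, and $I-\mu\eta\nabla\mathcal P$ is nonexpansive. The noiseless recursion therefore has a unique fixed point $(\phi,\zeta,\psi)$, to which it converges. Since the noise has conditional mean zero,
\[
\E|\bpsi_i-\psi|^2\le\big[(1-\mu\lambda)^2+2\mu^2\alpha\big]\E|\bpsi_{i-1}-\psi|^2+\mu^2\big(2\alpha|\phi-u|^2+\sigma^2\big).
\]
The bracket is at most $1-\mu\lambda/2$. Using $4\mu\alpha\le\lambda$, we get
\begin{equation}\label{eq:fluct}
\limsup_{i\to\infty}\E|\bpsi_i-\psi|^2\le|\phi-u|^2+2\mu\sigma^2/\lambda .
\end{equation}
The same bound holds for $\E|\bphi_i-\phi|^2$.

\subsection{Bias of the Fixed Point}
Put $f=\nabla\mathcal J(u)$ and $g=f+\eta\nabla\mathcal P(u)$, so that $\bar g=0$ and $|f|,|g|\le H$. Put also
\[
a=\nabla\mathcal J(\phi)-f,\qquad b=\eta\,[\nabla\mathcal P(\zeta)-\nabla\mathcal P(u)],\qquad s=a+b .
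\]
The fixed point satisfies $\phi=\mathcal A(\phi-\mu g-\mu s)$. Averaging gives $\bar s=0$. Hence $\phi^\perp=-\mu\mathcal K(g+s)$, where $\mathcal K=\sum_{j\ge1}\mathcal A^j$ acts on vectors with zero average. Assumption~\ref{as:net} gives $\|\mathcal K\|\le2\tau$.

The vector $y=\mathcal Ks$ satisfies $y=\mathcal A(y+s)$, so $|y|^2\le|y+s|^2$. That is,
\begin{equation}\label{eq:pos}
-\langle s,\mathcal Ks\rangle\le\tfrac12|s|^2 .
\end{equation}
This bound does not involve $\tau$, which is why the whole range $c<2$ can be treated.

Strong convexity and \eqref{eq:F1} show that $\langle a,\phi-u\rangle$ is at least $\lambda|\phi-u|^2$ and at least $|a|^2/\Lambda$. Likewise, $\langle b,\zeta-u\rangle\ge|b|^2/(\eta L)$. Using $\zeta=\phi-\mu(f+a)$, $\bar s=0$ and \eqref{eq:pos}, we find
\begin{align*}
\frac\lambda4|\phi-u|^2+\frac{3|a|^2}{4\Lambda}+\frac{|b|^2}{\eta L}
&\le\langle s,\phi^\perp\rangle-\mu\langle b,f+a\rangle\\
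&\le\frac\mu2\big(|a|^2+|b|^2\big)-\mu\langle a,\mathcal Kg\rangle-\mu\langle b,\mathcal Kg+f\rangle .
\end{align*}
Since $\mu\Lambda\le1$ and $2-c\ge\nu$, this implies
\[
\frac\lambda4|\phi-u|^2\le\Big(2\mu\tau H|a|-\frac{|a|^2}{4\Lambda}\Big)+\Big(3\mu\tau H|b|-\frac{\nu|b|^2}{2\eta L}\Big).
\]
Maximizing over $|a|$ and $|b|$ yields
\[
|\phi-u|^2\le B:=\frac{18\mu^2\tau^2(\Lambda+\eta L)H^2}{\nu\lambda}.
\]
The two noiseless gradient steps form a nonexpansive map that sends $\phi$ to $\psi$. It moves $u$ by at most $\mu H+c\mu|f|\le3\mu H$. Hence $|\psi-u|\le\sqrt B+3\mu H$, and $|\psi-u|^2\le3B$ because $9\mu^2H^2\le B/2$. Together with \eqref{eq:fluct}, this bounds the limiting error of either estimate by $4\mu\sigma^2/\lambda+8B$, which is \eqref{eq:staticH}.

\subsection{The Feasible Case}
Apply the lower bound in \eqref{eq:F1} to each $J_k$ and each $p_k$, with $x=u$ and $y=w^\star$, and average. The linear terms cancel because $\bar g=0$. Since $p_k$ and $\nabla p_k$ vanish at $w^\star$, we obtain
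\[
\rho(\eta)\ge\frac{|f-\nabla\mathcal J(w^\star)|^2}{2\Lambda}+\frac{\eta^2|\nabla\mathcal P(u)|^2}{2\eta L}.
\]
Also $H\le G+|f-\nabla\mathcal J(w^\star)|+\eta|\nabla\mathcal P(u)|$. The Cauchy--Schwarz inequality with weights $\Lambda+\eta L$, $2\Lambda$ and $2\eta L$ gives $H^2\le3(\Lambda+\eta L)\,\omega(\eta)$. This proves \eqref{eq:static}.

\section{Proof of Theorem \ref{thm:track}}\label{app:track}
There is now no fixed point, so we compare the iterates with $w_i^\star$ directly. Let $\mathcal A_i=A_i^\T\otimes I_M$ and $\Gamma=\Lambda+\eta_eL$. By \eqref{eq:step},
\begin{equation}\label{eq:small}
\mu\Gamma\tau\le\frac1{320}+\frac{c\tau}{4+320c^2\tau^2}\le\frac1{50}.
\end{equation}
Fix $i$ and drop it from the notation where possible. Write
\[
u=w_i^\star,\qquad \bh=\nabla\mathcal J(\bphi),\qquad \ba=\bh-\nabla\mathcal J(u),\qquad \bz=\nabla\mathcal P(\bzeta),
\]
\[
D=\E|\bphi^\perp|^2,\qquad S=\E|\bv|^2,\qquad \Pi=\frac1N\sum_k\E\,p_k(\bzeta_k).
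\]
Note that $|\bh|\le G+|\ba|$ and, by \eqref{eq:F2}, $\E|\bz|^2\le2L\Pi$.

\subsection{Energy Relation}
Since $p_k$ and $\nabla p_k$ vanish at $u$, \eqref{eq:F1} gives $\E\langle\bz,\bzeta-u\rangle\ge\Pi+\E|\bz|^2/(2L)$. Therefore
\begin{align}
\E|\bpsi-u|^2&\le\E|\bzeta-u|^2-2\mu\eta\Pi+\frac{\mu\eta}{L}(c-1)\E|\bz|^2\nonumber\\
&\le\E|\bphi-u|^2-2\mu\E\langle\bh,\bphi-u\rangle+\mu^2\E|\bh|^2+\mu^2S-2\nu\mu\eta\Pi .\label{eq:e1}
\end{align}
Next apply \eqref{eq:F1} to $J_k$ with $x=\bphi_k$, using the lower bound for $y=u$ and the upper bound for $y=\bar\bphi$. This gives
\begin{align*}
\langle\bh,\bphi-u\rangle&\ge J(\bar\bphi)-J(u)+\frac{|\ba|^2}{2\Lambda}-|\bh|\,|\bphi^\perp|-\frac\Lambda2|\bphi^\perp|^2\\
&\ge J(\bar\bphi)-J(u)+\frac{|\ba|^2}{4\Lambda}-\frac{G^2}{4\Gamma}-\Big(\Gamma+\frac{3\Lambda}2\Big)|\bphi^\perp|^2 .
\end{align*}
The difference $J(\bar\bphi)-J(u)$ can be negative, because $\bar\bphi$ need not be feasible. In place of a multiplier, we use \eqref{eq:gapineq} at the level $\eta_e$:
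\[
J(\bar\bphi)-J(u)\ge\frac\lambda4\big(|\bphi-u|^2-|\bphi^\perp|^2\big)-2\rho(\eta_e)-\eta_eP(\bar\bphi).
\]
By \eqref{eq:F2},
\[
\E P(\bar\bphi)\le2\Pi+L\,\E|\bzeta-\bar\bphi|^2\le2\Pi+L\big(2D+2\mu^2\E|\bh|^2+\mu^2S\big).
\]
Insert these three estimates into \eqref{eq:e1}. Since $\Gamma+\frac32\Lambda+\frac\lambda4+2\eta_eL\le3\Gamma$, we obtain
\begin{align}
\E|\bpsi-u|^2\le{}&\Big(1-\frac{\mu\lambda}2\Big)\E|\bphi-u|^2+4\mu\rho(\eta_e)+\frac{\mu G^2}{2\Gamma}-\frac{\mu}{2\Lambda}\E|\ba|^2+6\mu\Gamma D\nonumber\\
&-2\mu(\nu\eta-2\eta_e)\Pi+\mu^2(1+4\mu\Gamma)\E|\bh|^2+\mu^2(1+2\mu\Gamma)S .\label{eq:e2}
\end{align}

\subsection{Disagreement Across the Network}
We use the standard quadratic Lyapunov function of a time-varying linear system; see also \cite{Alg} for a one-step Lyapunov analysis of gradient tracking over changing graphs. Let
\[
U_i(x)=\sum_{j\ge1}|\mathcal A_{i+j}\cdots\mathcal A_{i+1}x^\perp|^2 .
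\]
Assumption~\ref{as:net} gives $|x^\perp|^2+U_i(x)\le\frac43\tau|x^\perp|^2$. Since $\bphi_i=\mathcal A_i\bpsi_{i-1}$,
\begin{equation}\label{eq:U1}
\E U_{i-1}(\bpsi_{i-1})=D+\E U_i(\bphi)\le\tfrac43\tau D .
\end{equation}
Write $\bpsi=(\bphi-\mu\bv)-(\mu\bh+\mu\eta\bz)$. Apply $U_i(x-y)\le(1+\epsilon)U_i(x)+(1+1/\epsilon)U_i(y)$ with $\epsilon=3/(8\tau)$. We have $\epsilon\,\E U_i(\bphi)\le D/2$, as well as
\[
\E U_i(\bphi-\mu\bv)\le\E U_i(\bphi)+\tfrac43\tau\mu^2S,\qquad \E|\mu\bh+\mu\eta\bz|^2\le2\mu^2\E|\bh|^2+4c\mu\eta\Pi .
\]
Moreover, $\frac43\tau(1+\epsilon)\le2\tau$ and $\frac43\tau(1+1/\epsilon)\le5\tau^2$. It follows that
\begin{equation}\label{eq:U2}
\E U_i(\bpsi_i)\le\E U_{i-1}(\bpsi_{i-1})-\frac D2+2\tau\mu^2S+10\tau^2\mu^2\E|\bh|^2+20\tau^2c\mu\eta\Pi .
\end{equation}

\subsection{Combining the Estimates}
Let $\gamma=16\mu\Gamma$ and $V_i=\E|\bpsi_i-w_i^\star|^2+\gamma\E U_i(\bpsi_i)$. Add $\gamma$ times \eqref{eq:U2} to \eqref{eq:e2}, and treat the terms as follows.
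\begin{itemize}
\item The coefficient of $\Pi$ is $-2\mu\eta\,[\nu-(2+160c^2\tau^2)\eta_e/\eta-160\mu\Lambda c\tau^2]$. It is nonpositive, because each subtracted term is at most $\nu/2$.
\item By \eqref{eq:small}, the coefficient of $\E|\bh|^2$ is at most $5\tau\mu^2\le\mu/(10\Gamma)$. This term contributes at most $\frac{\mu}{5\Gamma}G^2+\frac{\mu}{5\Lambda}\E|\ba|^2$. The second part is absorbed by $-\frac\mu{2\Lambda}\E|\ba|^2$.
\item By \eqref{eq:small}, the coefficient of $S$ is at most $2\mu^2$. Also $2\mu^2S\le\frac{\mu\lambda}4\E|\bphi-u|^2+2\mu^2\sigma^2$.
\item The terms in $D$ add up to $-\gamma D/8$. By \eqref{eq:U1} and \eqref{eq:small}, this is at most $-\frac{\mu\lambda}8\gamma\E U_{i-1}(\bpsi_{i-1})$.
\end{itemize}
Since $\rho(\eta_e)+G^2/\Gamma=\omega_i(\eta_e)\le\Omega(\eta_e)$, we arrive at
\[
V_i\le\Big(1-\frac{\mu\lambda}4\Big)\E|\bphi_i-w_i^\star|^2+\Big(1-\frac{\mu\lambda}8\Big)\gamma\E U_{i-1}(\bpsi_{i-1})+2\mu^2\sigma^2+4\mu\Omega(\eta_e).
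\]
Now $|\bphi_i-w_i^\star|\le|\bpsi_{i-1}-w_{i-1}^\star|+\Delta$. Young's inequality with parameter $\mu\lambda/8$ gives
\[
V_i\le\Big(1-\frac{\mu\lambda}8\Big)V_{i-1}+2\mu^2\sigma^2+4\mu\Omega(\eta_e)+\frac{8\Delta^2}{\mu\lambda}.
\]
Finally, $V_0\le2\E|\bpsi_0-w_0^\star|^2$ by \eqref{eq:small}, and $\E|\w_i-w_i^\star|^2\le V_i$ for both ATC and CTA. Iterating proves \eqref{eq:track}.

\section{Proof of the Lower Bound in Theorem \ref{thm:minimax}}\label{app:lower}
The argument borrows three devices: hidden random orthonormal directions \cite{WS}, a division of the information between two groups of agents \cite{ArS}, and independent episodes in time \cite{BGZ}. To these we add a changing decomposition of the minimizer into two constraint normals.

\subsection{Reduction to One Episode}
Let $\mu=\mu_\Delta$, $n=m\tau$ and $r^2=R/64$. Then $1/(2\lambda\mu)\le n\le1/(\lambda\mu)$. Hence $n^2\Delta^2\ge R/4$, and in particular $\sqrt2\,r/n\le\Delta$. By \eqref{eq:R}, at least one of the following holds:
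\begin{equation}\label{eq:cases}
\Omega\big(1/(\mu\tau L)\big)\ge32\lambda r^2,\qquad\text{or}\qquad\mu\sigma^2\ge32\lambda r^2 .
\end{equation}
Take $A_i=\frac1N{\bf 1}{\bf 1}^\T$ when $\tau$ divides $i-1$, and $A_i=I_N$ otherwise. Assumption~\ref{as:net} holds. Divide time into episodes of $2n$ iterations. At iteration $t$ of an episode, put $r_t=r\min\{t,2n-t\}/n$.

Fix an admissible strategy. We construct a random problem, drawn independently in each episode, whose realizations all belong to $\mathcal C$. We show that at iteration $t=n$ of every episode, and for every agent $k$,
\begin{equation}\label{eq:goal}
\Pr\big(\|\w_{k,i}-w_i^\star\|\ge r\big)\ge1/4 .
\end{equation}
This is enough. Let $Z_\ell$ be the conditional expectation, given the problem, of $\frac1N\sum_k\min\{r^2,\|\w_{k,i}-w_i^\star\|^2\}$ at that iteration of episode $\ell$. Then $0\le Z_\ell\le r^2$ and $\E Z_\ell\ge r^2/4$. The reverse Fatou lemma gives $\E\limsup_\ell Z_\ell\ge r^2/4$. Some realization therefore has limiting error at least $r^2/4=R/256$.

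\subsection{The Loss Due to the Constraints}
Suppose that the first inequality in \eqref{eq:cases} holds. Let all costs be $\frac\lambda2\|w\|^2$, with no noise. In each episode, draw a uniformly random orthonormal family $e_0,e_1,\dots,e_m$ in $\R^M$. For $1\le j\le m$, define
\[
d=e_0+\frac1{\sqrt m}\sum_{l=1}^me_l,\qquad b_j=\frac1{\sqrt m}\sum_{l=1}^{j-1}e_l+3\sqrt m\,e_j,\qquad b_j'=d-b_j .
\]
Direct calculation gives $\|d\|^2=2$ and
\begin{equation}\label{eq:b}
\|b_j\|^2,\ \|b_j'\|^2\le10m,\qquad b_j^\T d=3+\frac{j-1}m,\qquad (b_j')^\T d\le-1 .
\end{equation}
Split the agents into two groups, each of size at least $N/3$. At iteration $t$, let $j=\min\{m,\lceil t/\tau\rceil\}$ and $u=r_td$. Give the first and second groups the sets
\[
\mathbb V=\{w:b_j^\T(w-u)\ge0\},\qquad \mathbb V'=\{w:(b_j')^\T(w-u)\ge0,\ \|w\|\le2r_t\},
\]
respectively. Each penalty is $L/2$ times the squared distance to the agent's set. It is convex with $L$-Lipschitz gradient, and the answer to a constraint query is determined by the projection.

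\emph{Membership in $\mathcal C$.} Both sets contain $u$. Let $d_1$ and $d_2$ be the distances from a point $w$ to $\mathbb V$ and $\mathbb V'$. By convexity and \eqref{eq:b},
\[
J(u)-J(w)\le\lambda r_t(b_j+b_j')^\T(u-w)\le\lambda r\sqrt{10m}\,(d_1+d_2).
\]
Thus $u$ is the constrained minimizer, and it moves by at most $\sqrt2\,r/n\le\Delta$ per iteration. Since $P(w)\ge\frac L6(d_1^2+d_2^2)$, the same inequality gives $\rho(\eta)\le30m\lambda^2r^2/(\eta L)$. We also have $\rho(\eta)\le J(u)\le\lambda r^2$ and $G^2\le2\lambda^2r^2$. With $\eta_0=\lambda m/L$, these bounds yield
\[
\omega_i(\eta)\le32\lambda r^2\min\{1,\eta_0/\eta\}.
\]
Because $\eta_0\le1/(\mu\tau L)$, we have $32\lambda r^2\le\Omega(\eta_0)$. Hence $\omega_i\le\Omega$ by \eqref{eq:mod}.

\emph{The direction $e_0$ stays hidden.} Consider the first $n$ iterations of an episode. They form $m$ rounds of length $\tau$, and the agents communicate only at the start of a round. Define a surrogate run with the same past and the same internal randomness. In it, the queries of the second group are answered as if its set were the ball $\{\|w\|\le2r_t\}$.

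By \eqref{eq:b}, the set $\mathbb V$ in round $j$ depends only on $e_1,\dots,e_j$. In the surrogate run, the queries of the second group in round $j$ therefore depend on the current family only through $e_1,\dots,e_{j-1}$. Condition on these vectors, on the earlier episodes and on the internal randomness. The vector $b_j'$ is a fixed linear combination of $e_0,e_j,\dots,e_m$. Its direction is thus uniform on the unit sphere of a subspace of dimension at least $M-m$.

Let $y$ be the projection of one such query on the ball. If $y\in\mathbb V'$, then $y$ is also the projection on $\mathbb V'$, and the true and surrogate answers agree. Otherwise, \eqref{eq:b} gives $(b_j')^\T y<-r_t$, while $\|y\|\le2r_t$. A uniform unit vector in dimension $M'$ has inner product at least $\epsilon\in[0,1)$ with a given unit vector with probability at most $e^{-M'\epsilon^2/2}$ \cite[Lemma~2.2]{Ball}. Taking $\epsilon=1/(2\sqrt{10m})$, we see that the answers differ with probability at most
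\[
\exp\Big(-\frac{M-m}{80m}\Big)\le\frac1{4NQn}.
\]
There are at most $NQn$ such queries. With probability at least $3/4$, all answers along the surrogate run are correct, and the two runs then coincide.

In the surrogate run, the estimate of agent $k$ at iteration $n$ depends on the current family only through $e_1,\dots,e_m$. Given these vectors, the law of $e_0$ is symmetric. The surrogate estimate therefore has a nonpositive inner product with $e_0$ with probability at least $1/2$. Hence $e_0^\T\w_{k,i}\le0$ in the true run with probability at least $1/4$. Since $e_0^\T w_i^\star=r$, this proves \eqref{eq:goal}.

\subsection{The Loss Due to the Noise}
Suppose that the second inequality in \eqref{eq:cases} holds. Fix a unit vector $e$, and draw a uniform sign $\varepsilon$ in each episode. Give every agent the cost $\frac\lambda2\|w-\varepsilon r_te\|^2$ and no constraints, so that $\omega_i=0$. Give every agent the same noise $\sigma\xi_te$, where the $\xi_t$ are independent standard normal variables. Every such problem belongs to $\mathcal C$.

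Up to iteration $n$, all information about $\varepsilon$ is contained in the numbers $\lambda\varepsilon r_t-\sigma\xi_t$. The Kullback--Leibler divergence between their laws under the two signs is
\[
\sum_{t=1}^n\frac{2\lambda^2r_t^2}{\sigma^2}\le\frac{2\lambda r^2}{\mu\sigma^2}\le\frac1{16}.
\]
By Pinsker's inequality, the total variation distance is below $1/2$. Hence $\varepsilon e^\T\w_{k,i}\le0$ with probability at least $1/4$. This gives \eqref{eq:goal} and completes the proof.

\end{document}
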